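\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness of biharmonic ground states on the line]{Uniqueness and nondegeneracy of ground states for the biharmonic nonlinear Schr\"odinger equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ground state of $u''''-\kappa u''+u=|u|^{p-1}u$ on the real line is unique up to translation and phase, even, and nondegenerate, for every $p>1$ and every $\kappa\ge 0$. This includes the range $0\le\kappa<2$, in which ground states have oscillating tails. In particular, the pure-quartic soliton is unique, and so are the extremals of the second order Gagliardo--Nirenberg inequality, up to symmetries. The proof takes the height of the profile as the independent variable and establishes a comparison principle for the resulting singular second order equation. When $p$ is an odd integer, and for the Kawahara equation, we obtain the same conclusions in the whole admissible range $\kappa>-2$.
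\end{abstract}

\maketitle

\section{Introduction and results}

We study the fourth order equation
\begin{equation}\label{eq}
Lu:=u''''-\kappa u''+u=|u|^{p-1}u,\qquad u\in H^2(\R;\C),
\end{equation}
with $p>1$. Its solutions are the profiles of the standing waves $\Psi=e^{it}u$ of the {\it biharmonic nonlinear Schr\"odinger equation} $i\Psi_t=\Psi_{xxxx}-\kappa\Psi_{xx}-|\Psi|^{p-1}\Psi$ \cite{KS,FIP}. The case $\kappa=0$, $p=3$ describes the {\it pure-quartic solitons} observed in optical waveguides \cite{BR}. The quadratic form $\langle Lu,u\rangle=\int_\R(|u''|^2+\kappa|u'|^2+|u|^2)\,\dd x$ is coercive on $H^2(\R)$ exactly when $\kappa>-2$. For such $\kappa$ we set
\begin{equation}\label{IW}
N(u)=\int_\R|u|^{p+1}\dd x,\qquad I(u)=\tfrac12\langle Lu,u\rangle-\tfrac1{p+1}N(u),\qquad W(u)=\frac{\langle Lu,u\rangle}{N(u)^{2/(p+1)}}.
\end{equation}
A {\it ground state} is a nontrivial solution whose action $I$ is least among all nontrivial solutions. One has
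\begin{equation}\label{ray}
\max_{t>0}I(tu)=\tfrac{p-1}{2(p+1)}\,W(u)^{\frac{p+1}{p-1}}\qquad\mbox{if $N(u)>0$,}
\end{equation}
and for a solution the maximum is attained at $t=1$. Moreover, every minimizer of $W$ is a positive multiple of a solution. Thus, once $W$ is known to attain its infimum, the ground states are exactly the solutions which minimize $W$.

\medskip

Ground states exist by concentration-compactness, and the question is whether they are unique and nondegenerate. For $\kappa\ge2$ the operator $L$ is a product of two second order operators obeying the maximum principle. In that range the answer is affirmative, by the arguments of Amick and Toland \cite{AT} and of Buffoni, Champneys and Toland \cite{BCT}; see \cite{BCDN} for equation \eqref{eq}. The theorem of Frank and Lenzmann \cite{FL} for $(-\partial_x^2)^s$, $0<s<1$, also rests on positivity.

For $|\kappa|<2$ the characteristic roots of $L$ are complex, and decaying solutions change sign infinitely often. Uniqueness among all solutions then fails in general, because multi-pulses appear \cite{BCT,PA}. Ground states are known to be even when $p$ is an odd integer, thanks to rearrangements in Fourier space \cite{BL,LS,BLS}; in higher dimension, radial symmetry may fail for $\kappa$ close to $-2$ \cite{LW}. Their uniqueness is recorded as an open question in \cite{BL} for $\kappa=0$. To our knowledge it has remained open on the line as well, even for $\kappa=0$ and $p=3$. The uniqueness results we are aware of for equations of this type with $|\kappa|<2$ are either perturbative or local and computer-assisted; see \cite{BCT,CLN}, and \cite{BBLM} for the related suspension bridge equation.

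\medskip

Our purpose is to settle the question for all $\kappa\ge0$ and all exponents. Given a real solution $Q$, we write
$$
L_+=L-p|Q|^{p-1},\qquad L_-=L-|Q|^{p-1}
$$
for the linearized operators, with domain $H^4(\R)$. Two heights will play a role:
\begin{equation}\label{heights}
m=p^{-\frac1{p-1}}\in(0,1),\qquad M_0=\left(\tfrac{p+1}2\right)^{\frac1{p-1}}>1.
\end{equation}

\begin{theorem}\label{T1}
Let $p>1$ and $\kappa\ge0$. There is a real and even solution $Q$ of \eqref{eq} such that
\begin{enumerate}
\item[(i)] the ground states are exactly the functions $e^{i\vartheta}Q(\cdot-x_0)$ with $\vartheta,x_0\in\R$;
\item[(ii)] $\ker L_+=\spn\{Q'\}$ and $\ker L_-=\spn\{Q\}$.
\end{enumerate}
Furthermore $1<Q(0)<M_0$, and there is $y>0$ such that $Q'<0$ in $(0,y]$, $Q(y)=m$, and $|Q|<m$ in $(y,+\infty)$.
\end{theorem}

\begin{remark}\label{rk:GN}
Let $2<q<+\infty$ and $\theta=\frac14-\frac1{2q}$. For $\kappa=0$ and $p=q-1$, the minimum of $W$ over the dilations of $u$ is a fixed multiple of $\|u''\|_2^{2\theta}\|u\|_2^{2-2\theta}/\|u\|_q^2$. Hence, by Theorem \ref{T1}, equality holds in the sharp Gagliardo--Nirenberg inequality
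\begin{equation}\label{GN}
\|u\|_{L^q(\R)}\le C_q\|u''\|_{L^2(\R)}^{\theta}\|u\|_{L^2(\R)}^{1-\theta}
\end{equation}
if and only if $u(x)=cQ(\lambda(x-x_0))$ with $c\in\C$, $\lambda>0$ and $x_0\in\R$.
\end{remark}

\begin{remark}
Let $\kappa=0$ and $1<p<9$. The minimizers of the energy $\frac12\|u''\|_2^2-\frac1{p+1}N(u)$ at prescribed $L^2$ norm are extremals of \eqref{GN}. For them, $|c|$ and $\lambda$ are fixed by the constraint and by optimality under dilations, so they form a single orbit under translations and phase shifts. The stability of the set of minimizers (see \cite{BCDN}) therefore amounts to the orbital stability of one standing wave. This applies in particular to the pure-quartic soliton.
\end{remark}

For polynomial nonlinearities we can also treat negative $\kappa$. We include the equation
\begin{equation}\label{kaw}
Lu=u^2,\qquad u\in H^2(\R;\R),
\end{equation}
for the solitary waves of the Kawahara equation \cite{Ka}, which is the one studied in \cite{AT,BCT}. Its ground states are defined as above, with $p=2$, $N(u)=\int_\R u^3\dd x$, and $W$ restricted to $\{N>0\}$.

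\begin{theorem}\label{T2}
Let $\kappa>-2$.
\begin{enumerate}
\item[(a)] If $p\ge3$ is an odd integer, then \eqref{eq} has a real and even solution $Q$ with properties (i) and (ii) of Theorem \ref{T1}.
\item[(b)] The ground states of \eqref{kaw} are the translates of a single even function $Q$, and $\ker(L-2Q)=\spn\{Q'\}$.
\end{enumerate}
In both cases $Q$ may be taken to be the unique nontrivial real solution with nonnegative Fourier transform.
\end{theorem}

The proof of Theorem \ref{T1} adapts the way in which Durastanti and Giacomelli \cite{DG} prove uniqueness of advancing fronts for a thin-film equation. They use the height of a monotone front as the independent variable and half its squared slope as the unknown. This gives a singular second order equation for which the difference $D$ of two solutions satisfies $DD''\ge0$. Equation \eqref{eq} is of one order higher than theirs, but it has a first integral. With
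$$
f(s)=s-|s|^{p-1}s,\qquad F(s)=\tfrac12s^2-\tfrac1{p+1}|s|^{p+1},
$$
a real solution which decays at $+\infty$ satisfies
\begin{equation}\label{energy}
u'u'''-\tfrac12(u'')^2-\tfrac\kappa2(u')^2+F(u)=0 .
\end{equation}
On an interval where $u'\ne0$ we define $\psi$ by $\psi(u(x))=\frac12u'(x)^2$. Then $\psi'=u''$ and $2\psi\psi''=u'u'''$, so that \eqref{energy} becomes
\begin{equation}\label{hodo}
\psi''(s)=\frac\kappa2+\frac{\psi'(s)^2-2F(s)}{4\psi(s)} .
\end{equation}
The difference $D=\tilde\psi-\psi$ of two positive solutions of \eqref{hodo} satisfies
\begin{equation}\label{sign}
D''=\frac{2F-(\psi')^2}{4\psi\tilde\psi}\,D\qquad\mbox{at every point where $D'=0$.}
\end{equation}

Two difficulties arise which are absent in \cite{DG}. Our profiles are not monotone, and the favourable sign in \eqref{sign} requires $|u''|<\sqrt{2F(u)}$, which fails at every zero of $u$. The main step is to show that this inequality does hold on the flanks of the central hump, above the height $m$, and that the remaining part of the profile lies in $[-m,m]$. There $F$ is convex, and an integration by parts provides the boundary condition for \eqref{sign}. We carry this out in Section \ref{s:half} for the minimizers of the action at prescribed $L^\infty$ norm, and in Section \ref{s:T1} we identify the ground state with one of them.

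Changes of variables like the one leading to \eqref{hodo} have been used for fourth order equations by Peletier and Troy \cite{PT} and by van den Berg and Vandervorst \cite{BV}. The cutting argument in Section \ref{s:half} is a form of the clipping of Kalies and Vandervorst \cite{KV}. Theorem \ref{T2} is proved in Section \ref{s:T2}, by combining a reflection argument from Section \ref{s:T1} with the Fourier method of \cite{LS,BLS}.

\medskip

Our results leave open the range $-2<\kappa<0$ for \eqref{eq} when $p$ is not an odd integer. They also say nothing about higher dimensions, where the radial equation is not autonomous.

\section{A minimum problem on the half-line}\label{s:half}

In this section $p>1$, $\kappa\ge0$, all functions are real, and $\R_+=(0,+\infty)$. For $M\in[1,M_0)$ we let
$$
\mathcal A_M=\left\{w\in H^2(\R_+):\ w(0)=M,\ w'(0)=0,\ |w|\le M\right\}
$$
and we consider
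\begin{equation}\label{PM}
\Phi(M)=\inf_{w\in\mathcal A_M}J(w),\qquad J(w)=\int_0^{+\infty}\left(\tfrac12(w'')^2+\tfrac\kappa2(w')^2+F(w)\right)\dd x .
\end{equation}
Since $F(s)/s^2$ decreases in $|s|$ and vanishes at $M_0$,
\begin{equation}\label{coerc}
F(s)\ge c_Ms^2\quad\mbox{for $|s|\le M$},\qquad c_M=F(M)/M^2>0 .
\end{equation}
Hence minimizers exist by the direct method. Theorem \ref{T1} will follow from the next two statements.

\begin{theorem}\label{T-uniq}
Let $M\in[1,M_0)$. If a minimizer $w$ of \eqref{PM} satisfies $w'''(0)\ge0$, then it is the only minimizer.
\end{theorem}

\begin{theorem}\label{T-ex}
There is $M_*\in(1,M_0)$ such that \eqref{PM} with $M=M_*$ has a unique minimizer $w$, and $w'''(0)=0$.
\end{theorem}

Both rely on the following description of minimizers, in which $G=\sqrt{2F}$ on $[0,M_0]$.

\begin{proposition}\label{P}
Let $M\in[1,M_0)$ and let $w$ be a minimizer of \eqref{PM}. Then $w$ belongs to $H^4(\R_+)\cap C^4([0,+\infty))$, solves $w''''-\kappa w''+f(w)=0$, satisfies \eqref{energy}, and has $w''(0)=-G(M)$. There is $y>0$ such that
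\begin{equation}\label{shape}
w'<0\ \mbox{ in $(0,y]$},\qquad w(y)=m,\qquad |w|<m\ \mbox{ in $(y,+\infty)$}.
\end{equation}
If in addition $w'''(0)\ge0$, then the function $\psi$ defined by $\psi(w)=\frac12(w')^2$ on $[0,y]$ satisfies
\begin{equation}\label{key}
|\psi'|<G\quad\mbox{in $[m,M)$}.
\end{equation}
\end{proposition}

We first collect some elementary facts. The function $f$ is increasing on $[-m,m]$ and concave on $[0,+\infty)$, with $f(1)=0$. The function $G$ increases on $[0,1]$ and decreases on $[1,M_0]$. With $\tau=\frac2{p+1}s^{p-1}$ we have
$$
G'(s)=\sqrt{1-\tau}-\frac{p-1}2\,\frac{\tau}{\sqrt{1-\tau}},
$$
so $G'$ is strictly decreasing. Finally,
\begin{equation}\label{num}
M_0<2,\qquad M_0<5m,\qquad \rho:=\frac{G(m)}{G(1)}>\frac58 .
\end{equation}
Indeed, $\ln r\le r-1$ gives $M_0\le e^{1/2}$ and $m\ge e^{-1}$, and $e^{3/2}<5$. For the last inequality, let $t=p^{-1/2}\in(0,1)$. Since $\ln p\le(p-1)t$ and $(1+2t^2)e^{-2t}$ is decreasing in $t$,
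$$
\rho^2=\left(1+\tfrac2p\right)m^2\ge(1+2t^2)e^{-2t}\ge3e^{-2}>\tfrac{25}{64}.
$$

\begin{proof}[Proof of Proposition \ref{P}]
$\ $\smallskip

\underline{Step 1: cutting}. Suppose that $(w,w')(x')=\pm(w,w')(x'')$ for some $0\le x'<x''$. The function which equals $w$ on $[0,x']$ and $\pm w(\cdot+x''-x')$ afterwards belongs to $\mathcal A_M$. Since $F$ is even, minimality and \eqref{coerc} force $w\equiv0$ on $[x',x'']$.

This is impossible for $x'=0$, hence $|w|<M$ in $\R_+$. The constraint is therefore inactive, and $w''''=\kappa w''-f(w)$ in $\R_+$. It follows that $w\in H^4(\R_+)\cap C^4([0,+\infty))$. In particular $w$ and its first three derivatives tend to zero at $+\infty$, and \eqref{energy} holds. By uniqueness for the Cauchy problem, $w$ does not vanish on any interval. Thus
\begin{equation}\label{cut}
(w,w')(x')\ne\pm(w,w')(x'')\qquad\mbox{whenever $0\le x'<x''$}.
\end{equation}
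Also $(w,w')\ne(0,0)$ everywhere, since otherwise continuing $w$ by zero would lower $J$.

At a critical point of $w$, \eqref{energy} now gives $(w'')^2=2F(w)>0$. So the critical points are isolated strict extrema, and $w''(0)=-G(M)$. Multiplying the equation by $w$ and integrating, we also find
\begin{equation}\label{nehari}
w(\bar x)w'''(\bar x)=\int_{\bar x}^{+\infty}\left((w'')^2+\kappa(w')^2+wf(w)\right)\dd x\qquad\mbox{if $w'(\bar x)=0$}.
\end{equation}

\medskip

\underline{Step 2: the first descent}. Let $x_1$ be the first positive critical point of $w$. If there is none, then $w$ decreases to zero, and we set $x_1=+\infty$ and $a=0$. If $x_1<+\infty$, we claim that
\begin{equation}\label{tail}
a:=-w(x_1)\in(0,M)\qquad\mbox{and}\qquad|w|\le a\ \mbox{ in $[x_1,+\infty)$}.
\end{equation}
In either case we define $v$ and $\psi$ by $v(w)=-w'$ on $[0,x_1)$ and $\psi=\frac12v^2$. They extend continuously to $[-a,M]$, vanish at the endpoints and are positive inside, and $\psi$ solves \eqref{hodo} in $(-a,M)$.

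To prove \eqref{tail}, let $z$ be one of the functions $\pm w$, and assume that $z>-a$ in a right neighbourhood of $x_1$. We show that $z>-a$ in $(x_1,+\infty)$. If not, let $x_3>x_1$ be the first point where $z=-a$, and let $x_2\in[x_1,x_3)$ be the last critical point before it. Then $z$ decreases on $[x_2,x_3]$ from a value in $(-a,M)$. The function $z'+v(z)$ is positive at $x_2$ and nonpositive at $x_3$. At one of its zeros, $(z,z')$ lies on the arc traced by $(w,w')$ over $[0,x_1]$, which contradicts \eqref{cut}.

This applies to $z=w$, because $x_1$ is a strict minimum. Letting $x\to+\infty$ we get $a\ge0$, and $0<a<M$ by Step 1. It then applies to $z=-w$ too, and \eqref{tail} follows.

\medskip

\underline{Step 3: the first minimum}. We show that if $x_1<+\infty$, then
\begin{equation}\label{a1}
a<1\qquad\mbox{and}\qquad\psi'>G(a)\ \mbox{ in $(-a,a]$}.
\end{equation}
Suppose that $a\ge1$. The function $s\mapsto v(s)-v(s-2a)$ is positive at $s=a$ and negative at $s=M$, so it has a zero $s_0\in(a,M)$. Let $0<x'<x''<x_1$ be given by $w(x')=s_0$ and $w(x'')=s_0-2a$. We translate the three pieces
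$$
w|_{[0,x']},\qquad(w+2a)|_{[x'',x_1]},\qquad(-w)|_{[x_1,+\infty)}
$$
so that they follow one another. Values and slopes match at both junctions, and the resulting function belongs to $\mathcal A_M$. On $[x'',x_1]$ we have $w=-a+t$ with $0\le t<M_0-1<a$, by \eqref{num}. As $F$ is even and $f$ is concave on $[0,+\infty)$,
$$
F(w+2a)-F(w)=F(a+t)-F(a-t)=\int_0^t\big(f(a+r)+f(a-r)\big)\dd r\le2tf(a)\le0 .
$$
Since the positive contribution of $[x',x'']$ has been removed, $J$ has strictly decreased. This contradiction shows that $a<1$.

By \eqref{tail} we now have $wf(w)\ge0$ in $[x_1,+\infty)$, so \eqref{nehari} gives $w'''(x_1)<0$. Since $w''(x_1)=G(a)$, we get $\psi'>G(a)$ in a right neighbourhood of $-a$. As long as this inequality holds and $|s|\le a$, we have $(\psi')^2>2F(a)\ge2F(s)$, and then $\psi''>0$ by \eqref{hodo}. The inequality therefore persists up to $s=a$.

\medskip

\underline{Step 4: the upper bound}. We prove, with no assumption on $w'''(0)$, that
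\begin{equation}\label{ub}
\psi'<G\quad\mbox{in $[m,M)$}.
\end{equation}
Let $\chi_\pm=\psi'\pm G$ in $(0,M)$. By \eqref{hodo},
\begin{equation}\label{chi}
(E_\pm\chi_\pm)'=E_\pm\left(\tfrac\kappa2\pm G'\right),\qquad\mbox{where}\quad E_\pm(s)=\exp\left(-\int_m^s\frac{\chi_\mp}{4\psi}\,\dd r\right)>0 .
\end{equation}
Because $G'$ is strictly decreasing, $E_-\chi_-$ first decreases and then increases, while $E_+\chi_+$ first increases and then decreases. Either phase may be absent.

Suppose that $\chi_-(s_1)\ge0$ for some $s_1\in[m,M)$. As $\chi_-(M^-)=-2G(M)<0$, the point $s_1$ lies in the decreasing phase of $E_-\chi_-$. Hence $\psi'\ge G$ in $(0,m]$, and the concavity of $G$ yields
\begin{equation}\label{atm}
\psi'(m)\ge\rho G_1,\qquad v(m)^2\ge2\int_0^mG\,\dd s\ge\rho\,mG_1,\qquad\mbox{where $G_1=G(1)$}.
\end{equation}
We will see that these values are too large for $v$ to vanish before $M_0$.

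Let $\bar v=\max_{[m,M]}v$ and $K=(G_1^2-(\psi')^2)/v$. From \eqref{hodo} and $vv'=\psi'$ we compute
$$
K'=-\frac{\psi'}{v^3}\left(2\kappa\psi+G_1^2-2F\right),
$$
and the bracket is nonnegative. Starting from any $s\in[m,M)$, move in the direction in which $\psi$ increases until the first zero $s'$ of $\psi'$; take $s'=s$ if $\psi'(s)=0$. This zero lies in $(m,M)$, because $\psi'(m)>0>\psi'(M^-)$. Since $K$ does not increase along the way, $K(s)\ge K(s')\ge G_1^2/\bar v$. In other words,
\begin{equation}\label{sigma}
|\psi'|\le G_1\sigma\quad\mbox{in $[m,M)$},\qquad\mbox{where $\sigma=\sqrt{1-v/\bar v}$}.
\end{equation}
Substituting $\psi=\frac12\bar v^2(1-\sigma^2)^2$, we obtain
$$
\left|\left(\sigma-\tfrac13\sigma^3\right)'\right|\le\frac{G_1}{2\bar v^2}\qquad\mbox{wherever $0<\sigma<1$}.
$$
Now $\sigma(m)\ge\rho$ by \eqref{atm} and \eqref{sigma}, $\sigma$ vanishes somewhere in $(m,M)$, and $\sigma(M)=1$. We integrate from $m$ to the first zero of $\sigma$ and from its last zero to $M$. Using also \eqref{atm}, we get
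$$
M-m\ge\frac{2\bar v^2}{G_1}\left(\rho-\frac{\rho^3}3+\frac23\right),\qquad
\bar v^2=\frac{v(m)^2}{(1-\sigma(m)^2)^2}\ge\frac{\rho\,mG_1}{(1-\rho^2)^2}.
$$
For $\frac58<\rho<1$ one has $\rho-\frac13\rho^3+\frac23>\frac65$ and $(1-\rho^2)^2<\frac38$. Therefore
$$
M-m>2\cdot\tfrac58\cdot\tfrac83\cdot\tfrac65\,m=4m,
$$
which contradicts \eqref{num}. This proves \eqref{ub}.

If $x_1<+\infty$, then $\psi'(a)>G(a)$ by \eqref{a1}, so \eqref{ub} forces $a<m$. Together with \eqref{tail}, this gives \eqref{shape}. If $x_1=+\infty$, then \eqref{shape} is obvious.

\medskip

\underline{Step 5: the lower bound}. Assume that $w'''(0)\ge0$. To complete the proof of \eqref{key} we show that $\chi_+>0$ in $(0,M)$.

There are points arbitrarily close to $0^+$ at which $\psi'>0$, and hence $\chi_+>0$. This follows from \eqref{a1} if $a>0$, and from $\psi(0)=0$ and $\psi>0$ if $a=0$. If $\kappa+2G'(M)\ge0$, then $E_+\chi_+$ increases in the whole of $(0,M)$ by \eqref{chi}, and we are done. Otherwise, consider $\eta=w''+G(w)=\chi_+(w)$ near $x=0$. Using the equation and $f=GG'$, we find
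$$
\eta(0)=0,\qquad\eta'(0)=w'''(0)\ge0,\qquad\eta''(0)=-G(M)\big(\kappa+2G'(M)\big)>0 .
$$
So $\chi_+>0$ in a left neighbourhood of $M$ as well. As $E_+\chi_+$ first increases and then decreases, it is positive throughout $(0,M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-uniq}]
Let $\tilde w$ be any minimizer. Let $y,\psi$ and $\tilde y,\tilde\psi$ be associated with $w$ and $\tilde w$ as in Proposition \ref{P}. For $x\ge0$ we set
$$
z(x)=w(y+x),\qquad\tilde z(x)=\tilde w(\tilde y+x),\qquad d=\tilde z-z .
$$
By \eqref{shape}, $d(0)=0$, and $z,\tilde z$ take values in $[-m,m]$, where $f$ is increasing. Suppose that $d\not\equiv0$. Subtracting the two equations, multiplying by $d$ and integrating, we obtain
$$
d'(0)d''(0)=-\int_0^{+\infty}\left((d'')^2+\kappa(d')^2+\big(f(\tilde z)-f(z)\big)d\right)\dd x<0 .
$$
The difference $D=\tilde\psi-\psi$ satisfies
$$
D(m)=\tfrac12\big(\tilde z'(0)+z'(0)\big)d'(0),\qquad D'(m)=d''(0),\qquad D(M)=0 .
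$$
Both slopes $\tilde z'(0)$ and $z'(0)$ are negative, so $D(m)D'(m)>0$. Hence $D^2$ has a positive maximum at an interior point of $[m,M]$. At that point $D'=0$ and $DD''\le0$, whereas \eqref{sign} and \eqref{key} give $DD''>0$.

Therefore $d\equiv0$. By uniqueness for the Cauchy problem, $w(y+\cdot)$ and $\tilde w(\tilde y+\cdot)$ coincide wherever both are defined. Their derivatives vanish at $-y$ and $-\tilde y$ respectively, and are negative between that point and $0$. So $y=\tilde y$ and $w=\tilde w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-ex}]
Let $\mathcal M_\pm$ be the set of those $M\in[1,M_0)$ for which some minimizer has $\pm w'''(0)\ge0$. These two sets cover $[1,M_0)$, and $1\in\mathcal M_+\setminus\mathcal M_-$ by \eqref{nehari}. Since $F(Ms)\le M^2F(s)$ for $M\ge1$, we also have
\begin{equation}\label{Phi}
\Phi(M)\le M^2\Phi(1).
\end{equation}

Both sets are closed in $[1,M_0)$. Indeed, let $M_n\to M<M_0$ and let $w_n$ be corresponding minimizers. They are bounded in $H^2(\R_+)$ by \eqref{coerc} and \eqref{Phi}, and then in $H^4(\R_+)$ by the equation. A subsequence converges, weakly in $H^4$ and in $C^3$ on bounded intervals, to some $w\in\mathcal A_M$. For every $z\in\mathcal A_M$, lower semicontinuity and Fatou's lemma give
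$$
J(w)\le\liminf_{n\to\infty}J(w_n)\le\lim_{n\to\infty}J\left(\tfrac{M_n}Mz\right)=J(z).
$$
So $w$ is a minimizer, and $w'''(0)=\lim w_n'''(0)$.

Next, $\mathcal M_-$ is not empty. Otherwise there are $M_n\to M_0$ with minimizers $w_n$ such that $w_n'''(0)>0$. By \eqref{nehari} and $sf(s)\le2F(s)$ we have $M_nw_n'''(0)\le2\Phi(M_n)$, which is bounded. Along a subsequence, the Cauchy data $(M_n,0,-G(M_n),w_n'''(0))$ thus converge to $(M_0,0,0,c)$ with $c\ge0$. By continuous dependence, the solution $w$ with these data satisfies $w\le M_0$ for small $x>0$. This is impossible, because $c\ge 0$ and $w''''(0)=-f(M_0)>0$.

By connectedness there is $M_*\in\mathcal M_+\cap\mathcal M_-$, and $M_*>1$. By Theorem \ref{T-uniq} the minimizer for $M_*$ is unique, and so its third derivative vanishes at the origin.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s:T1}

We now pass from the half-line to \eqref{eq}. Besides the results of Section \ref{s:half}, we use one observation which is specific to operators of order at most four. If $\zeta\in H^2(\R)$ is even and $\zeta(0)=0$, then $\zeta'(0)=0$ as well. Hence $\tilde\zeta=\sgn(x)\zeta$ is an odd function in $H^2(\R)$, and
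\begin{equation}\label{refl}
\langle(L-V)\tilde\zeta,\tilde\zeta\rangle=\langle(L-V)\zeta,\zeta\rangle\qquad\mbox{for every $V\in L^\infty(\R)$}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $Q$ be the even extension of the minimizer in Theorem \ref{T-ex}. Since its first and third derivatives vanish at the origin, $Q$ solves \eqref{eq}. The last assertion of the theorem follows from $Q(0)=M_*$ and \eqref{shape}.

\medskip

\underline{Real ground states}. Let $u\in H^2(\R)\setminus\{0\}$ be real. After a translation and a multiplication by a real constant, which leave $W(u)$ unchanged, we have $u(0)=\|u\|_\infty=M_*$. Then the restrictions of $u(x)$ and $u(-x)$ to $\R_+$ belong to $\mathcal A_{M_*}$, and \eqref{ray} gives
$$
\tfrac{p-1}{2(p+1)}W(u)^{\frac{p+1}{p-1}}\ge I(u)\ge2\Phi(M_*)=I(Q)=\tfrac{p-1}{2(p+1)}W(Q)^{\frac{p+1}{p-1}} .
$$
If equality holds, then both restrictions are minimizers, so $u=Q$ by Theorem \ref{T-ex}. We have shown that, for real $u$,
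\begin{equation}\label{sharp}
S\|u\|_{p+1}^2\le\langle Lu,u\rangle,\qquad S:=W(Q)=\|Q\|_{p+1}^{p-1},
\end{equation}
with equality only for the real multiples of the translates of $Q$.

\medskip

\underline{Complex ground states and the kernel of $L_-$}. For $u=u_1+iu_2$, Minkowski's inequality and \eqref{sharp} give
$$
S\|u\|_{p+1}^2=S\|u_1^2+u_2^2\|_{\frac{p+1}2}\le S\|u_1\|_{p+1}^2+S\|u_2\|_{p+1}^2\le\langle Lu,u\rangle .
$$
In case of equality, each $u_j$ is a real multiple of a translate of $Q$, and $u_1^2$, $u_2^2$ are linearly dependent. Two distinct translates of $Q^2\in L^1(\R)$ are not proportional, so $u=cQ(\cdot-x_0)$ with $c\in\C$. For $c\ne0$ this function solves \eqref{eq} if and only if $|c|=1$, which proves (i).

Similarly, for real $\phi$, H\"older's inequality and \eqref{sharp} give
$$
\int_\R|Q|^{p-1}\phi^2\dd x\le S\|\phi\|_{p+1}^2\le\langle L\phi,\phi\rangle .
$$
If $L_-\phi=0$, both are equalities. Then $\phi$ is a multiple of a translate of $Q$ and $|\phi|$ is a multiple of $|Q|$, so $\phi\in\spn\{Q\}$.

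\medskip

\underline{The kernel of $L_+$}. Differentiating \eqref{eq} we get $L_+Q'=0$. We first show that
\begin{equation}\label{dir}
L_+\phi=0\ \mbox{ and }\ \phi(0)=0\quad\Longrightarrow\quad\phi\in\spn\{Q'\}.
\end{equation}
We may take $\phi$ real and, subtracting a multiple of $Q'$, assume that $\phi(y)=0$ too. Suppose that $\phi\not\equiv0$. Then $\phi\not\equiv0$ in $(y,+\infty)$, where $f'(Q)\ge0$, and therefore
\begin{equation}\label{lin-tail}
\phi'(y)\phi''(y)=-\int_y^{+\infty}\left((\phi'')^2+\kappa(\phi')^2+f'(Q)\phi^2\right)\dd x<0 .
\end{equation}
Let $Z=Q'\phi'-Q''\phi$, so that $Z'=Q'\phi''-Q'''\phi$. The quantity
$$
Q'\phi'''+Q'''\phi'-Q''\phi''-\kappa Q'\phi'+f(Q)\phi
$$
has zero derivative and tends to zero at infinity, so it vanishes identically. Using this and the equation for $Q$, we find $Z''=2(Q''\phi''-Q'''\phi')+\kappa Z$. Multiplying by $Q'$ gives
$$
Q'Z''=2Q''Z'-2Q'''Z+\kappa Q'Z .
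$$
Define $D$ on $[m,M_*]$ by $D(Q(x))=Z(x)$ for $x\in[0,y]$, and let $\psi$ be as in Proposition \ref{P}. Since $Z'=Q'D'$, $Z''=2\psi D''+\psi'D'$ and $Q'''=Q'\psi''$, the last identity reads $2\psi D''=\psi'D'+(\kappa-2\psi'')D$. By \eqref{hodo} this is
\begin{equation}\label{lin}
\left(\frac{D'}{\sqrt\psi}\right)'=\frac{G^2-(\psi')^2}{4\psi^{5/2}}\,D\qquad\mbox{in $[m,M_*)$},
\end{equation}
and the coefficient of $D$ is positive by \eqref{key}. Moreover $D(m)D'(m)=Q'(y)\phi'(y)\phi''(y)>0$ by \eqref{lin-tail}. It follows from \eqref{lin} that $|D|$ is increasing on $[m,M_*)$. This contradicts $D(M_*)=Z(0)=0$, and \eqref{dir} is proved.

It remains to exclude a real $\phi\in\ker L_+$ with $\phi(0)\ne0$. Passing to its even part and rescaling, we may assume that $\phi$ is even and $\phi(0)=Q(0)$. Then $\zeta=Q-\phi$ is even and vanishes at the origin, and by \eqref{refl}
$$
\langle L_+\tilde\zeta,\tilde\zeta\rangle=\langle L_+\zeta,\zeta\rangle=\langle L_+Q,Q\rangle=-(p-1)N(Q)<0 .
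$$
On the other hand, $\tilde\zeta$ is odd, hence orthogonal to $LQ=|Q|^{p-1}Q$. Consequently
$$
W(Q+t\tilde\zeta)=W(Q)+t^2\,\frac{\langle L_+\tilde\zeta,\tilde\zeta\rangle}{\|Q\|_{p+1}^2}+o(t^2)\qquad\mbox{as $t\to0$},
$$
which contradicts \eqref{sharp}. This completes the proof of (ii).
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s:T2}

Here $\kappa>-2$, and $p$ is either $2$ or an odd integer. For real functions, both equations read $Lu=u^p$, and $N(u)=\int_\R u^{p+1}\dd x$. We use $\hat u(\xi)=\int_\R u(x)e^{-2\pi ix\xi}\dd x$ and denote by $\ell(\xi)>0$ the symbol of $L$. For $u_0,\dots,u_p\in H^2(\R)$,
\begin{equation}\label{mult}
\int_\R u_0\cdots u_p\,\dd x=\int_\Sigma\hat u_0(\xi_0)\cdots\hat u_p(\xi_p),\qquad\Sigma=\{\xi_0+\dots+\xi_p=0\}.
\end{equation}
The measure on $\Sigma$ is $\dd\xi_1\cdots\dd\xi_p$, which is invariant under permutations of $\xi_0,\dots,\xi_p$. Let $\mathcal S$ be the set of nontrivial real solutions with $\hat u\ge0$; its elements are even. Step 1 below follows \cite{LS,BLS} and is included for completeness.

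\begin{proof}[Proof of Theorem \ref{T2}]
$\ $\smallskip

\underline{Step 1: reduction to $\mathcal S$}. Any real solution has a continuous Fourier transform, because $u^p\in L^1(\R)$. We claim that
\begin{equation}\label{pos}
\hat u>0\ \mbox{ in $\R$}\qquad\mbox{for every $u\in\mathcal S$}.
\end{equation}
The set $U=\{\hat u>0\}$ is open, nonempty and symmetric, so $U+U$ contains an interval $(-\delta,\delta)$. Since $\ell\hat u$ is the $p$-fold convolution of $\hat u$, the set $U$ equals its $p$-fold sum. For our values of $p$ this implies $U\supset U+U+U\supset U+(-\delta,\delta)$, whence $U=\R$.

Next, $W$ attains its infimum over real functions. Let $\Lambda>0$ be the supremum of $N$ on $\{\langle Lu,u\rangle=1\}$, and let $u_n$ be a maximizing sequence. Since $N(u_n)\le\|u_n\|_\infty^{p-1}\|u_n\|_2^2$, after translations a subsequence converges weakly and locally uniformly to some $u\ne0$. Put $\mu=\langle Lu,u\rangle\in(0,1]$. From $N(u_n)=N(u)+N(u_n-u)+o(1)$ we get
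$$
\Lambda\le\Lambda\left(\mu^{\frac{p+1}2}+(1-\mu)^{\frac{p+1}2}\right).
$$
Thus $\mu=1$, the convergence is strong, and $u$ is a maximizer.

Now let $u$ be a real solution which minimizes $W$ over real functions, and let $u^\sharp$ be the real function with Fourier transform $|\hat u|$. Then $\langle Lu^\sharp,u^\sharp\rangle=\langle Lu,u\rangle$, and $N(u^\sharp)\ge N(u)$ by \eqref{mult}. So equality holds, and $u^\sharp$ is a minimizer with $\langle Lu^\sharp,u^\sharp\rangle=N(u^\sharp)$. Hence $u^\sharp\in\mathcal S$.

By \eqref{pos} the function $\gamma=\hat u/|\hat u|$ is continuous, and $N(u)=N(u^\sharp)$ means that $\gamma(\xi_0)\cdots\gamma(\xi_p)=1$ on $\Sigma$. Also $\gamma(-\xi)=\overline{\gamma(\xi)}$. If $p=2$ it follows that $\gamma(0)=1$; if $p$ is odd, we arrange this by changing the sign of $u$. Then $\gamma(\xi+\eta)=\gamma(\xi)\gamma(\eta)$ for all $\xi,\eta$, so $u$ is a translate of $u^\sharp$.

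\medskip

\underline{Step 2: odd functions}. Let $u\in\mathcal S$, and let $\phi\in H^2(\R)$ be real and odd. We claim that
\begin{equation}\label{odd}
\langle(L-pu^{p-1})\phi,\phi\rangle\ge0,\qquad\mbox{with equality only if $\phi\in\spn\{u'\}$}.
\end{equation}
By \eqref{pos} we can write $\hat\phi=i\omega\hat u$ with $\omega$ real and odd. Let $\Pi=\hat u(\xi_0)\cdots\hat u(\xi_p)$. The equation for $u$ and \eqref{mult} give
$$
\langle L\phi,\phi\rangle=\int_\R\omega^2\,\hat u\,(\ell\hat u)\,\dd\xi=\int_\Sigma\omega(\xi_0)^2\,\Pi,\qquad
\int_\R u^{p-1}\phi^2\dd x=-\int_\Sigma\omega(\xi_0)\omega(\xi_1)\,\Pi .
$$
Both integrals converge absolutely. Symmetrizing in $\xi_0,\dots,\xi_p$, we obtain
$$
\langle(L-pu^{p-1})\phi,\phi\rangle=\frac1{p+1}\int_\Sigma\big(\omega(\xi_0)+\dots+\omega(\xi_p)\big)^2\,\Pi\ge0 .
$$
In case of equality, $\phi$ minimizes the form among odd functions, and so $L\phi=pu^{p-1}\phi\in L^1(\R)$. Then $\omega$ is continuous, and $\omega(\xi_0)+\dots+\omega(\xi_p)=0$ on $\Sigma$. Thus $\omega$ is additive, hence linear, and $\phi$ is a multiple of $u'$.

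\medskip

\underline{Step 3: even functions}. Let $u_1,u_2\in\mathcal S$, possibly equal, and set
$$
V=\sum_{j=0}^{p-1}u_1^ju_2^{p-1-j}=p\int_0^1\big((1-t)u_1+tu_2\big)^{p-1}\dd t\le\frac p2\left(u_1^{p-1}+u_2^{p-1}\right).
$$
The inequality holds because $s\mapsto s^{p-1}$ is convex on $\R$ for our values of $p$. We claim that $L-V$ has no nontrivial even function in its kernel.

Let $\zeta\in H^2(\R)\setminus\{0\}$ be real and even, with $\zeta(0)=0$. Then $\tilde\zeta$ is not a multiple of $u_1'$, because $\tilde\zeta'(0)=0$ while $u_1''(0)=-\int_\R(2\pi\xi)^2\hat u_1\dd\xi<0$. By \eqref{refl} and \eqref{odd},
\begin{equation}\label{even}
\langle(L-V)\zeta,\zeta\rangle\ge\frac12\sum_{j=1}^2\langle(L-pu_j^{p-1})\tilde\zeta,\tilde\zeta\rangle>0 .
\end{equation}
Suppose now that $\phi\ne0$ is real and even, with $(L-V)\phi=0$. By \eqref{even} we have $\phi(0)\ne0$, so we may assume that $\phi(0)=u_1(0)$. For $\zeta=u_1-\phi$, \eqref{mult} and \eqref{pos} give
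$$
\langle(L-V)\zeta,\zeta\rangle=\langle(L-V)u_1,u_1\rangle=-\sum_{j=0}^{p-2}\int_\R u_1^{j+2}u_2^{p-1-j}\dd x<0 .
$$
This contradicts \eqref{even} and proves the claim.

\medskip

\underline{Step 4: conclusion}. The even function $u_1-u_2$ lies in the kernel of $L-V$, so $u_1=u_2$ by Step 3. Together with Step 1, this shows that $\mathcal S$ has exactly one element $Q$. It also shows that the real solutions which minimize $W$ are the translates of $Q$ if $p=2$, and of $\pm Q$ if $p$ is odd.

The kernel of $L-pQ^{p-1}$ splits into its even and odd parts. The even part is trivial, by Step 3 with $u_1=u_2=Q$, and the odd part is $\spn\{Q'\}$, by \eqref{odd}. This proves (b).

For odd $p$ we have obtained \eqref{sharp} together with its cases of equality. The argument on complex ground states and on $L_-$ in Section \ref{s:T1} uses nothing else, and it completes the proof of (a).
\end{proof}

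\end{document}
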